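\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the variance bound for infinite swapping in the low temperature limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinite swapping is a parallel Monte Carlo method for metastable Gibbs measures. The main theorem of Dupuis and Wu says that when each temperature is twice the previous one, the decay rate of the variance approaches its benchmark value geometrically in the number of temperatures. We give a short proof, based on a pointwise bound for the weights and a Poincar\'e inequality. No large deviation principle is assumed, and the constant in the error term improves to the critical depth of the potential. We also correct the statement. It is false for arbitrary starting points, and we give a counterexample. We prove it for all starting points near the global minimum, and for every starting point once a negligible fraction of the run is discarded.
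\end{abstract}

\section{Introduction}

At low temperature, Markov chain Monte Carlo (MCMC) faces two difficulties. The process is slow to move between wells, and the probabilities to be estimated are very small. \textit{Parallel tempering} \cite{swewan,gey} addresses both by exchanging states among replicas run at several temperatures, and \textit{infinite swapping} (INS) \cite{dlpd} is its limit as the exchanges become instantaneous.

Dupuis and Wu \cite{dw} studied how the temperatures should be placed. Their main result, \cite[Theorem 4.12]{dw}, bounds the bias and variance of the INS estimator for a multi-well potential and temperature ratios $1,1/2,\ldots,(1/2)^{K-1}$.\footnote{Statements and numbering from \cite{dw,dw2} refer to the arXiv versions.} The argument assumes a sample path large deviation principle for a process with discontinuous statistics. It then applies the regenerative analysis of \cite{dw2}, solves an optimization problem over permutations, and estimates Freidlin-Wentzell graph quantities.

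In this paper we replace all of these steps by reversibility. In equilibrium, the variance per unit time is at most twice the second moment of the integrand divided by the spectral gap. One cyclic permutation bounds the second moment, and one family of paths bounds the gap. These two factors correspond to the two sources of variance reduction identified in \cite{dw}, the weights and the mobility. To start from a point rather than from equilibrium we use the classical parabolic Harnack inequality, which is the only substantial result we quote.

The starting point matters. The theorem in \cite{dw} is stated for all initial conditions, whereas the results of \cite{dw2} behind it are proved for an initial law concentrated near the global minimum. We show that the extension to all initial conditions is false. Our theorem covers the initial law of \cite{dw2}, gives explicit bounds from every point, and recovers the stated rates from every point after a burn-in.

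Several of the ideas have earlier sources. The geometric ratios and the exponent of the second moment were found for independent samples by Dupuis, Wu and Snarski \cite{dws}. The cyclic permutation arises as an optimizer in \cite[Section 5.1]{dw}, and the device of moving the highest particle first is from \cite[Lemma 6.2]{dw}. The work closest in method is that of Menz, Schlichting, Tang and Wu \cite{mstw}, who obtained Eyring-Kramers estimates for the Poincar\'e constant of two-temperature INS with a Morse potential. We need only the exponential order, but for any number of temperatures, and for this we use a version of the path argument of Holley, Kusuoka and Stroock \cite{hks}. Combining a spectral gap with a burn-in is standard in MCMC; see, e.g., \cite{rud}. Recent gap estimates for parallel tempering with a finite swap rate appear in \cite{son,rudzis}.

Sections \ref{sec:problem} and \ref{sec:mcmc} set up the problem, the estimator and the performance measure. The results are stated in Section \ref{sec:main}, and the main theorem is proved in Section \ref{sec:proof}. Section \ref{sec:6} compares our constant with that of \cite{dw} and gives the counterexample. The Appendix treats reflecting boundaries.

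\section{Problem formulation}\label{sec:problem}

Let $M$ be a compact connected smooth Riemannian manifold, for example a torus, with volume measure $dx$. A smooth boundary with normal reflection is allowed, and the small changes this requires are given in the Appendix. Let $V:M\to\mathbb{R}$ be smooth, with $\min V=V(y_1)=0$. We assume nothing about the critical points of $V$. The quantity to be estimated is $\mu^\eps(A)$, where
\[
\mu^\eps(dx)\propto e^{-V(x)/\eps}dx
\]
is the Gibbs probability measure and $A\subset M$ is a Borel set of positive volume.

Let $V(A)$ be the essential infimum of $V$ on $A$, so that $-\eps\log\mu^\eps(A)\to V(A)$ by Laplace's principle. This is at least $\inf_AV$, with equality when $A$ is the closure of an open set. Our processes have densities at positive times, so removing a null set from $A$ does not affect the estimator. We therefore assume $V\geq V(A)$ on $A$.

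We write $a\lesssim b$ if for every $\delta>0$ one has $a\leq e^{\delta/\eps}b$ for all small $\eps$. Such bounds are uniform in the points, the times $t$ and the test functions $f,g$ that appear in them. Constants and powers of $\eps$ are absorbed by this notation. From now on the dependence on $\eps$ is mostly suppressed.

\section{Accelerated MCMC}\label{sec:mcmc}

\subsection{Infinite swapping}

Fix $K$ and set $\alpha_\ell\doteq(1/2)^{\ell-1}$ for $1\leq\ell\leq K$. For $\x\in M^K$ and a permutation $\sigma\in\Sigma_K$, write $\x_\sigma\doteq(x_{\sigma(1)},\ldots,x_{\sigma(K)})$, and define
\[
\pi(\x)\doteq e^{-\frac1\eps\sum_\ell\alpha_\ell V(x_\ell)},\qquad
w(\x)\doteq\frac{\pi(\x)}{\sum_\sigma\pi(\x_\sigma)},\qquad
a_i(\x)\doteq\sum_\sigma\frac{w(\x_\sigma)}{\alpha_{\sigma^{-1}(i)}}.
\]
Since $\sum_\sigma w(\x_\sigma)=1$, we have $1\leq a_i\leq1/\alpha_K$. The INS process $\X$ is the diffusion on $M^K$ with generator
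\[
Lf\doteq\sum_{i=1}^K\big[\eps a_i\Delta_if-\langle\nabla V(x_i),\nabla_if\rangle\big].
\]
In the flat case this means $dX_i=-\nabla V(X_i)dt+\sqrt{2\eps a_i(\X)}\,dW_i$. The INS estimator is
\[
\theta\doteq\frac1T\int_0^TF(\X(t))dt,\qquad
F(\x)\doteq\sum_\sigma w(\x_\sigma)1_A(x_{\sigma(1)})\in[0,1].
\]

Let $\nu(d\x)=p(\x)d\x$, where $p(\x)\doteq\sum_\sigma\pi(\x_\sigma)/(K!Z)$ and $Z\doteq\int\pi\,d\x$. We write $\nu(g)$ for $\int g\,d\nu$. Permuting the variables of integration gives $\nu(F)=\mu^\eps(A)$. From $\eps\nabla_i\pi(\x_\sigma)=-\alpha_{\sigma^{-1}(i)}\pi(\x_\sigma)\nabla V(x_i)$ we get
\begin{equation}\label{eq:grad}
\eps|\nabla_i\log p|\leq\max|\nabla V|
\end{equation}
and $\eps\nabla_i(a_ip)=-p\nabla V(x_i)$. The last identity says that
\begin{equation}\label{eq:div}
Lf=\frac\eps p\sum_i\dv_i(a_ip\nabla_if).
\end{equation}
Hence the transition semigroup $P_t$ is reversible with respect to $\nu$. Its spectral gap is
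\[
\lambda\doteq\inf_{f\text{ nonconstant}}\frac{\eps\int\sum_ia_i|\nabla_if|^2d\nu}{\Var_\nu(f)},
\]
and $\|P_tf\|_{L^2(\nu)}\leq e^{-\lambda t}\|f\|_{L^2(\nu)}$ whenever $\nu(f)=0$.

The symmetrized potential is
\[
U(\x)\doteq\min_\sigma\sum_\ell\alpha_\ell V(x_{\sigma(\ell)}).
\]
It is continuous, symmetric and nonnegative, and it vanishes at $O\doteq(y_1,\ldots,y_1)$. Since $e^{-U/\eps}=\max_\sigma\pi(\x_\sigma)$ and $\eps\log Z\to0$,
\begin{equation}\label{eq:pU}
e^{-U/\eps}\lesssim p\lesssim e^{-U/\eps}.
\end{equation}

\subsection{Performance measure}

As in \cite{dw}, the horizon is $T=e^{c/\eps}$ with $c>0$, and an estimator is judged by two criteria.

\begin{definition}
The estimator $\theta$ is \textbf{essentially unbiased} from $\x$, with margin $c_0>0$, if
\begin{equation}\label{eq:unb}
\liminf_{\eps\to0}-\eps\log|E_{\x}\theta-\mu^\eps(A)|\geq V(A)+c_0.
\end{equation}
Its \textbf{variance decay rate} from $\x$ is $\liminf_{\eps\to0}-\eps\log(T\,\Var_{\x}\theta)$.
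\end{definition}

The benchmark for the variance decay rate is $2V(A)$.

\section{Statement of the Main Results}\label{sec:main}

Let $B$ be the \textit{critical depth} of $V$. This is the infimum of all $b\geq0$ such that every $y\in M$ can be joined to $y_1$ by a continuous path on which $V\leq V(y)+b$. It depends only on $V$, and $B\leq\max V$. Set
\[
\gamma\doteq\alpha_KB,\qquad r_1\doteq V(A),\qquad r_2\doteq(2-\alpha_K)V(A).
\]

\begin{theorem}\label{thm:main}
Let $T=e^{c/\eps}$ with $c>\gamma=B(1/2)^{K-1}$. Then $\theta$ is essentially unbiased from $\x$, and
\begin{equation}\label{eq:var}
\liminf_{\eps\to0}-\eps\log(T\,\Var_{\x}\theta)\geq\big(2-(1/2)^{K-1}\big)V(A)-B(1/2)^{K-1},
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $U(\x)<c-\gamma$. The margin is $c-\gamma-U(\x)$.
\item[(b)] $\x$ is arbitrary and $c>\gamma+r_2$. The margin is $c-\gamma-r_2$.
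\item[(c)] $\x$ is arbitrary, and the average defining $\theta$ is taken over $[T',T'+T]$, where $T'=e^{c'/\eps}$ and $\gamma<c'<c$. Any margin is allowed.
\end{enumerate}
Moreover, without a burn-in and uniformly over all $\x\in M^K$,
\begin{align}
|E_{\x}\theta-\mu^\eps(A)|&\lesssim e^{-\frac1\eps[c-\gamma+(r_1-U(\x))^+]},\label{eq:m1}\\
T\,E_{\x}(\theta-\mu^\eps(A))^2&\lesssim e^{-\frac1\eps[r_2-\gamma]}+e^{-\frac1\eps[c-2\gamma+(r_2-U(\x))^+]}.\label{eq:m2}
\end{align}
\end{theorem}

\begin{remark}
Because \eqref{eq:m1} and \eqref{eq:m2} are uniform, case (a) extends to any initial laws supported in a fixed compact subset of $\{U<c-\gamma\}$. This includes the laws on a small sphere about $O$ used in \cite[Theorems 4.3 and 4.5]{dw2}.
\end{remark}

The constant $B_{\mathrm{DW}}$ that plays the role of $B$ in \cite[Theorem 4.12]{dw} grows linearly in $K$, and Lemma \ref{lem:compare} shows that $B\leq B_{\mathrm{DW}}/K$. Thus our condition on $c$ is weaker and our bound \eqref{eq:var} is stronger. However, that theorem asserts its conclusions for every $\x$, with no burn-in and for every $c>\alpha_KB_{\mathrm{DW}}$. The next result shows that this cannot be proved.

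\begin{proposition}\label{prop:counter}
Suppose that $V(A)>0$, that $c>\gamma$, and that every coordinate of $\x$ is an interior point of $A$. Then there is $\kappa>0$ such that, for all small $\eps$,
\[
E_{\x}\theta\geq\eps e^{-c/\eps}\qquad\text{and}\qquad T\,\Var_{\x}\theta\geq\kappa\eps^2e^{-c/\eps}.
\]
\end{proposition}

\begin{remark}
Fix $V$ and such a set $A$. Choose $K$ so large that $\alpha_KB_{\mathrm{DW}}<V(A)/2$, and choose $c$ between these two numbers. By the proposition, the bias and the variance per unit time both decay at rate at most $c<V(A)/2$. The rates asserted in \cite{dw} both exceed $V(A)/2$, so both assertions fail. The same argument applies to any constant that is $o(2^K)$.

If the constant may grow like $2^K$, then the statement for all $\x$ is true. It follows from (b), with the constant $B+2^K\max V$. Finally, the proposition shows that \eqref{eq:var} can hold for all $\x$ only if $c\geq r_2-\gamma$, so the threshold in (b) is optimal to within $2\gamma$.
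\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Bounds on the weights}

\begin{lemma}\label{lem:weights}
For $k=1,2$ we have $F^k\lesssim e^{(U-r_k)/\eps}$, and hence $\nu(F^k)\lesssim e^{-r_k/\eps}$.
\end{lemma}

\begin{proof}
Let $x_1\in A$. The denominator of $w(\x)$ is at least $e^{-U(\x)/\eps}$, and $\pi(\x)\leq e^{-V(x_1)/\eps}$. Thus $w(\x)\leq e^{(U(\x)-r_1)/\eps}$. The denominator is also at least $\pi(x_2,\ldots,x_K,x_1)$. Since $2\alpha_\ell=\alpha_{\ell-1}$, the terms involving $x_2,\ldots,x_K$ cancel in
\[
w(\x)^2\leq e^{U(\x)/\eps}\frac{\pi(\x)^2}{\pi(x_2,\ldots,x_K,x_1)}
=e^{\frac1\eps[U(\x)-(2-\alpha_K)V(x_1)]}\leq e^{(U(\x)-r_2)/\eps}.
\]
As $U$ is symmetric, the same bounds hold for each of the $K!$ terms of $F$. The second claim follows from \eqref{eq:pU}.
\end{proof}

\subsection{A bound on the spectral gap}

\begin{lemma}\label{lem:gap}
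$1/\lambda\lesssim e^{\gamma/\eps}$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. We first join any $\x$ to $O$ by a path on which
\begin{equation}\label{eq:path}
U\leq U(\x)+\gamma+\delta.
\end{equation}
Let $x_i$ be a coordinate with the largest value of $V$. By the rearrangement inequality, some minimizing permutation in $U(\x)$ gives $x_i$ the factor $\alpha_K$. Using this permutation as a competitor, we see that replacing $x_i$ by $z$ gives a point where
\[
U\leq U(\x)+\alpha_K\big(V(z)-V(x_i)\big).
\]
Move $x_i$ to $y_1$ along a path on which $V\leq V(x_i)+B+\delta$. Then \eqref{eq:path} holds during the move, and $U\leq U(\x)$ at its end. Treating the coordinates in decreasing order of $V$ gives the required path.

Next cover $M^K$ by finitely many open coordinate boxes $C_1,\ldots,C_m$, with $O\in C_1$, on each of which $U$ oscillates by at most $\delta$. For each $j$ take such a path from a point of $C_j$, and let $D_j$ be the union of the boxes that meet it. Then $D_j$ is connected, contains $C_j$ and $C_1$, and satisfies
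\begin{equation}\label{eq:Dj}
\sup_{D_j}U\leq\inf_{C_j}U+\gamma+3\delta.
\end{equation}
The unweighted Poincar\'e inequality holds on each box. Consequently the averages of a function $f$ over two overlapping boxes differ by at most a constant times the $L^2(d\x)$ norm of $\nabla f$ on their union. Let $\bar f$ be the average over $C_1$. Following a chain of boxes in $D_j$ gives
\[
\int_{C_j}(f-\bar f)^2d\x\leq C\int_{D_j}|\nabla f|^2d\x,
\]
with $C$ independent of $f$ and $\eps$. Multiply by $\exp(-\inf_{C_j}U/\eps)$, use \eqref{eq:Dj} and \eqref{eq:pU}, and sum over $j$ to get
\[
\Var_\nu(f)\leq\int(f-\bar f)^2d\nu\lesssim e^{(\gamma+3\delta)/\eps}\int|\nabla f|^2d\nu.
\]
Since $a_i\geq1$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

These two lemmas already give \eqref{eq:var} for the stationary process; see \eqref{eq:stat} below. It remains to start from a point.

\subsection{Deterministic initial conditions}

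We use the parabolic Harnack inequality of Moser \cite{mos}, in the form that allows first order terms \cite{aroser}.

\begin{theorem}\label{thm:harnack}
For $n\geq1$ and $\Lambda\geq1$ there is $C=C(n,\Lambda)$ with the following property. Let $\mathcal A$ be a measurable symmetric matrix field with $\Lambda^{-1}I\leq\mathcal A\leq\Lambda I$, and let $b$ be a measurable vector field with $|b|\leq\Lambda$. If $u\geq0$ is a continuous weak solution of
\[
\partial_su=\dv(\mathcal A\nabla u)+\langle b,\nabla u\rangle\quad\text{in }(0,3)\times\{z\in\mathbb R^n:|z|<2\},
\]
then $u(1,0)\leq Cu(2,z)$ for all $|z|\leq1$.
\end{theorem}

\begin{lemma}\label{lem:start}
\begin{enumerate}
\item[(i)] For a fixed continuous $\psi$ on $M^K$ and $0\leq t\leq2\eps$, we have $P_te^{\psi/\eps}\lesssim e^{\psi/\eps}$.
\item[(ii)] For bounded Borel $g\geq0$ and $t\geq\eps$, we have $P_tg\lesssim e^{U/\eps}\nu(g)$.
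\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\psi$ is smooth and $\eps\leq1$, differentiation gives $Le^{\psi/\eps}\leq(C_\psi/\eps)e^{\psi/\eps}$. By It\^o's formula and Gronwall's inequality, $P_te^{\psi/\eps}\leq e^{2C_\psi}e^{\psi/\eps}$ for $t\leq2\eps$. A continuous $\psi$ is within $\delta$ of a smooth one, and the replacement costs a factor of at most $e^{2\delta/\eps}$.

(ii) Work in a fixed finite atlas. By \eqref{eq:div}, in coordinates $Lf=\eps q^{-1}\dv(q\mathcal A\nabla f)$. Here $q$ is $p$ times the Riemannian volume density, and $\mathcal A$ is block diagonal, its $i$th block being $a_i$ times the inverse metric. Hence $u(s,z)\doteq P_{\eps s}g(\x+\eps z)$ solves the equation of Theorem \ref{thm:harnack}, with coefficients $\mathcal A$ and $b=\eps\mathcal A\nabla\log q$ evaluated at $\x+\eps z$. By \eqref{eq:grad} and $1\leq a_i\leq1/\alpha_K$, the constant $\Lambda$ can be chosen independently of $\x$ and $\eps$. So there are $C,\rho>0$ such that, for small $\eps$,
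\begin{equation}\label{eq:harnack}
P_\eps g(\x)\leq CP_{2\eps}g(\y)\qquad\text{whenever }\mathrm{dist}(\x,\y)\leq\rho\eps.
\end{equation}
Integrate in $\y$ over this ball with respect to $\nu$. The right side gives at most $C\nu(g)$ by invariance, and the ball has $\nu$-measure $\gtrsim e^{-U(\x)/\eps}$ by \eqref{eq:pU}. This proves the case $t=\eps$. For $t>\eps$, apply that case to $P_{t-\eps}g$.
\end{proof}

\subsection{Completion of the proof}

Let $f\doteq F-\mu^\eps(A)$ and $\tau\doteq\eps+1/(\lambda\eps^2)$. Lemma \ref{lem:gap} gives $\tau\lesssim e^{\gamma/\eps}$, so $\tau<T$ for small $\eps$. Write
\[
\theta-\mu^\eps(A)=I+J,\qquad I\doteq\frac1T\int_0^\tau f(\X(t))dt,\qquad J\doteq\frac1T\int_\tau^Tf(\X(t))dt.
\]

\textit{The term $I$.} For $k=1,2$ and all $t\geq0$,
\[
P_tF^k(\x)\lesssim e^{(U(\x)-r_k)/\eps}.
\]
This follows from Lemma \ref{lem:weights}, together with Lemma \ref{lem:start}(i) for $\psi=U$ if $t\leq\eps$, and with Lemma \ref{lem:start}(ii) if $t\geq\eps$. We also have $F\leq1$ and $|f|^k\leq F^k+\nu(F^k)$. Jensen's inequality therefore gives
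\begin{equation}\label{eq:I}
E_{\x}|I|^k\leq(\tau/T)^k\sup_{t\geq0}P_t|f|^k(\x)\lesssim e^{-\frac1\eps[k(c-\gamma)+(r_k-U(\x))^+]}.
\end{equation}

\textit{The term $J$.} Let $|g|\leq1$ and $t\geq\tau$, and put $h\doteq P_{t-\eps}(g-\nu(g))$. Then $\nu(|h|)\leq\|h\|_{L^2(\nu)}\leq e^{-1/\eps^2}$. By Lemma \ref{lem:start}(ii), for small $\eps$,
\begin{equation}\label{eq:mix}
|P_tg(\x)-\nu(g)|\leq P_\eps|h|(\x)\leq\eta\doteq e^{-1/(2\eps^2)}.
\end{equation}
Now $|J|\leq1$, and $J$ depends only on the path after time $\tau$. The Markov property and \eqref{eq:mix} thus give $|E_{\x}J^k-E_\nu J^k|\leq\eta$ for $k=1,2$. For the stationary process, $E_\nu J=0$ and
\begin{equation}\label{eq:stat}
T\,E_\nu J^2\leq2\int_0^\infty|\nu(fP_tf)|\,dt\leq\frac{2\nu(F^2)}\lambda\lesssim e^{-(r_2-\gamma)/\eps},
\end{equation}
by Lemmas \ref{lem:weights} and \ref{lem:gap}.

Since $T\eta$ is superexponentially small, \eqref{eq:I} with $k=1$ gives \eqref{eq:m1}. Likewise \eqref{eq:I} with $k=2$, \eqref{eq:stat} and $(I+J)^2\leq2I^2+2J^2$ give \eqref{eq:m2}.

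The variance is at most the mean square error. Case (a) now follows from $(r_k-U)^+\geq r_k-U$, and case (b) from $(r_k-U)^+\geq0$ and $r_2\geq r_1$. In case (c) we have $T'\geq\tau$ for small $\eps$. There is then no term $I$, and the argument for $J$ applies to the whole average. \qed

\section{The constant $B$ and the initial condition}\label{sec:6}

\subsection{Comparison of the constants}

In \cite{dw} it is assumed that the gradient flow of $V$ always converges to one of finitely many equilibria $y_1,\ldots,y_H$. Let $\hat Q(y,z)$ be the infimum of the action $\frac14\int|\dot\phi+\nabla V(\phi)|^2dt$ over paths from $y$ to $z$. The constant of \cite[Remark 6.4]{dw} has the form
\[
B_{\mathrm{DW}}=b_1\vee\Big(K\min_G\max_kC_G(k)\Big).
\]
Here $b_1$ does not depend on $K$, and $G$ ranges over certain trees on the equilibria, directed toward $y_1$. The index $k$ ranges over the leaves of $G$, and $C_G(k)$ is the sum of $\hat Q$ along the branch from $y_k$ to $y_1$.

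\begin{lemma}\label{lem:compare}
$B\leq B_{\mathrm{DW}}/K$.
\end{lemma}

\begin{proof}
Fix $G$ and $\delta>0$. From any $y$, follow the gradient flow to an equilibrium; this does not increase $V$. The equilibrium lies on the branch from some leaf, so it is joined to $y_1$ by a path of action at most $\max_kC_G(k)+\delta$. Since $\langle\nabla V(\phi),\dot\phi\rangle\leq\frac14|\dot\phi+\nabla V(\phi)|^2$, the potential rises along this path by no more than the action. Hence $B\leq\max_kC_G(k)$.
\end{proof}

\begin{example}
For the two well model of \cite[Section 4.1]{dw}, $B$ is the height $h_R$ of the barrier seen from the shallower well. The bound \eqref{eq:var} is then within $(1/2)^{K-1}(V(A)+h_R)$ of the benchmark.
\end{example}

\subsection{Proof of Proposition \ref{prop:counter}}

Let $S(s,t)\doteq\int_s^tF(\X(u))du$, and let $\|\cdot\|$ be the $L^2$ norm for the process started at $\x$. Choose a continuous $\psi$ with $\psi(\x)=0$ and $\psi\geq1$ off $A^K$. Since $F=1$ on $A^K$, we have $1-F\leq e^{(\psi-1)/\eps}$. Lemma \ref{lem:start}(i) then gives $\sup_{t\leq2\eps}P_t(1-F)(\x)\to0$. By \eqref{eq:mix}, also $\sup_{t\geq T}P_tF(\x)\leq\mu^\eps(A)+\eta\to0$. As $0\leq F\leq1$, Jensen's inequality yields
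\begin{equation}\label{eq:ends}
\|2\eps-S(0,2\eps)\|=o(\eps),\qquad\|S(T,T+\eps)\|=o(\eps).
\end{equation}
In particular $\bar S\doteq E_{\x}S(0,T)\geq\eps$ for small $\eps$, which is the first claim.

For the second, apply \eqref{eq:harnack} with $\y=\x$ to the function
\[
g(\boldsymbol z)\doteq E_{\boldsymbol z}\big(S(0,T-\eps)-\bar S+2\eps\big)^2.
\]
By the Markov property,
\[
\|S(\eps,T)-\bar S+2\eps\|\leq\sqrt C\,\|S(2\eps,T+\eps)-\bar S+2\eps\|.
\]
The random variable on the left has mean at least $\eps$, because $S(0,\eps)\leq\eps$. The one on the right equals
\[
[S(0,T)-\bar S]+[2\eps-S(0,2\eps)]+S(T,T+\eps).
\]
So \eqref{eq:ends} gives $\eps\leq\sqrt C\,\|S(0,T)-\bar S\|+o(\eps)$. Since $T\,\Var_{\x}\theta=\|S(0,T)-\bar S\|^2/T$, the second claim holds with $\kappa=1/(2C)$. \qed

\section{Appendix}

Suppose $M$ has a smooth boundary at which each particle is normally reflected. Then $L$ carries Neumann conditions, and the formula for $\lambda$ is unchanged. The proofs need the following modifications.

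In Lemma \ref{lem:gap}, the boxes are relatively open in $M^K$.

In Lemma \ref{lem:start}(i), approximate $\psi$ by smooth functions whose normal derivative vanishes in each variable, so that It\^o's formula has no boundary term. These functions form an algebra that contains the constants and separates points, so they are dense by the Stone-Weierstrass theorem.

In Lemma \ref{lem:start}(ii), pass to the double of $M$ using boundary normal coordinates, and extend the metric, $V$ and $P_tg$ evenly in each variable. The Neumann condition makes the extension of $P_tg$ a weak solution. The metric and $p$ remain Lipschitz, so $\mathcal A$ and $b$ satisfy the same bounds and Theorem \ref{thm:harnack} applies.

In Lemma \ref{lem:compare}, the action is $\frac14\int|v|^2dt$, where $\dot\phi$ equals $-\nabla V(\phi)+v$ plus a normal reflection term. That term is orthogonal to $\dot\phi$ almost everywhere, so again $\langle\nabla V(\phi),\dot\phi\rangle=\langle v-\dot\phi,\dot\phi\rangle\leq\frac14|v|^2$.

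\end{document}
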